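\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hyp}{{\mathbb H}^2}
\newcommand{\Lam}{{\mathcal L}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\operatorname{Int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{On the zero-temperature limit on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On almost every closed hyperbolic surface we find harmonic one-forms whose Gibbs measures do not converge as the temperature goes to zero. Both the flow and the potential are real analytic. If the surface also has long thin necks, the solutions of the associated viscous Hamilton--Jacobi equation can diverge too as the viscosity vanishes.
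\end{abstract}
\maketitle

\section{Introduction}

\subsection{The questions}

Let $M$ be a closed, oriented hyperbolic surface of genus $g\geq 2$. A class $c\in H^1(M,\R)$ has a harmonic representative $\omega_c$, which we view as a function on the unit tangent bundle $T^1M$. Among the probability measures invariant under the geodesic flow, exactly one maximizes
$$
\operatorname{entropy}(\mu)+\int \omega_c\,d\mu .
$$
It is the \emph{Gibbs measure} $\mu_c$, and the maximum is the \emph{pressure} $P(c)$. One thinks of $\mu_{tc}$ as the equilibrium at temperature $1/t$. Its accumulation points as $t\to+\infty$ minimize length in their homology classes. This link with the stable norm was studied by Anantharaman \cite{A03}.

Whether Gibbs measures converge at zero temperature is a basic problem of thermodynamic formalism. They do for locally constant potentials on subshifts of finite type, as Br\'emont \cite{Br} proved by means of analytic geometry. Divergent examples were given by van Enter and Ruszel \cite{vER} for continuous spins, and by Chazottes and Hochman \cite{CH} for Lipschitz potentials on a shift. Coronel and Rivera-Letelier \cite{CRL15} obtained divergence along a prescribed sequence of temperatures, including for $C^\infty$ interactions of circle spins. In these examples the potential is shaped by hand on infinitely many scales, which analyticity forbids. There are also examples among quadratic-like maps \cite{CRL17}, where the map has a critical point and the potential is singular. We know of no earlier answer to the following.

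\begin{question}\label{q1}
Do the Gibbs measures of a real analytic potential, over a real analytic Anosov flow, converge at zero temperature? Is this at least true of the measures $\mu_{tc}$?
\end{question}

There is a parallel problem for partial differential equations. For $\eps>0$ there is a unique constant $\overline H_\eps(c)$ such that
\begin{equation}\label{cell}
\eps\Delta v+|\omega_c+dv|^2=\overline H_\eps(c)
\end{equation}
has a solution $v=v_{\eps,c}$ on $M$, and the solution is unique up to a constant. Let $Y$ be the vector field dual to $2(\omega_c+dv)$. The \emph{viscous Mather measure} $\nu_{\eps,c}$ is the stationary probability of the diffusion generated by $\eps\Delta+Y$, lifted to the graph of $Y$ in $TM$.

The problem of the limit $\eps\to0$ in such equations goes back to Jauslin, Kreiss and Moser \cite{JKM}. Convergence is known when the Aubry set consists of finitely many hyperbolic orbits, under a non-degeneracy condition \cite{Be,AIPS}; see also \cite{A04}. Liu, Tran and Yu \cite{LTY} recently gave a divergent example with a $C^3$ potential on the circle.

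\begin{question}\label{q2}
Does the vanishing viscosity limit exist when the Hamiltonian is real analytic? Is this at least true for Equation \eqref{cell}?
\end{question}

\subsection{The answers}

Both answers are negative. Following Massart and Parlier \cite{MP}, we call $M$ \emph{generic} if each integer homology class contains only one shortest multicurve. This holds on a residual set of full measure in moduli space. We prove two results.
\begin{itemize}
\item On every generic surface there are uncountably many classes $c$ of norm one for which neither $\mu_{tc}$ nor $\nu_{1/t,c}$ converges as $t\to+\infty$. In fact $\mu_{tc}$ has $g$ accumulation points with linearly independent homology classes (Theorem \ref{main}).
\item If moreover the $g$ handles of $M$ are cut off by geodesics shorter than $10^{-5}$, we can arrange that $v_{1/t,c}$ does not converge, however it is normalized (Theorem \ref{mainneck}).
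\end{itemize}
In both cases $t$ may be confined to any unbounded set given in advance.

The method comes from \cite{MP}. To count minimizing geodesics, Massart and Parlier freeze $g-1$ components of a minimizing multicurve. They show that the possible last components correspond to the lattice points of a symplectic plane, because a minimizer which comes close to a frozen curve can only cross it with constant sign. We use this as a move which can be repeated: freeze all curves but one, and exchange that one for a distant lattice point in almost the same direction.

Let us describe the plan in genus two. The classes of norm one which calibrate a minimizing pair $(\gamma_1,\gamma_2)$ form a polygon. At a suitable corner of the polygon, geodesics can leave these curves and return at almost no cost, provided that each visit lasts about $\log t$. The entropy comes from the choice of the number of turns in each visit. A short curve offers more choices in a given time than a long one. So if $\gamma_2$ is much longer than $\gamma_1$, the Gibbs measure settles near $\gamma_1$ (Proposition \ref{pressure}).

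Now freeze $\gamma_2$, and exchange $\gamma_1$ for a much longer curve $\gamma_3$ which spends most of its time along $\gamma_1$. The polygon of $(\gamma_2,\gamma_3)$ has a suitable corner as close as we like to the previous one (Proposition \ref{exchange}). At this new corner, and at a much lower temperature, the Gibbs measure settles near $\gamma_2$. The class $c$ is the limit of the corners obtained by going on in this way.

Such sequences of curves are familiar from non-uniquely ergodic foliations \cite{Ke} and from Teichm\"uller rays without a limit \cite{Le,LLR}. Alternating between ground states by ever smaller perturbations is the scheme of \cite{CH,CRL15}. Our contribution is Propositions \ref{exchange} and \ref{pressure}, which carry out that scheme inside the finite-dimensional space $H^1(M,\R)$.

Genericity is used only in Lemma \ref{finite}. We have not been able to remove it.

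\begin{conjecture}
Every closed oriented hyperbolic surface carries a class $c$ such that $\mu_{tc}$ does not converge.
\end{conjecture}

\section{Notation and preliminaries}

\subsection{Stable norm and pressure}

We write $M=\Hyp/G$, and we also regard a class $c$ as a homomorphism $G\to\R$. Curves are oriented, $\ell$ denotes length, and $\Int$ is the intersection form. Measures on $T^1M$ are always invariant probabilities. The one carried by a closed geodesic $\gamma$ is denoted $\delta_\gamma$. The homology class of a measure is defined by $c([\mu])=\int\omega_c\,d\mu$.

A multicurve is a sum of disjoint simple closed geodesics with positive integer weights. The least length of a multicurve in an integer class extends to a norm on $H_1(M,\R)$, the \emph{stable norm}. A multicurve which achieves it is called \emph{minimizing}. The dual norm is $\|c\|=\max_\mu c([\mu])$. See \cite{Ma97,MP}.

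We use the following standard facts \cite{PPS}. The measure $\mu_c$ depends continuously on $c$. The function $P$ is convex and differentiable, with $\nabla P(c)=[\mu_c]$. For any $o\in\Hyp$, the number $P(c)$ is the abscissa of convergence in $s$ of the Poincar\'e series
\begin{equation}\label{series}
\sum_{f\in G}e^{c(f)-s\,d(o,fo)} .
\end{equation}
Entropies lie in $[0,1]$, so when $\|c\|=1$ and $t>0$ we have
\begin{equation}\label{crude}
t\leq P(tc)\leq t+1,\qquad c([\mu_{tc}])\geq 1-1/t .
\end{equation}

\subsection{Calibrations}

The material of this subsection is classical \cite{Mather,GK}, and the word ``slack'' is taken from \cite{FLM}.

Let $\|c\|=1$. A \emph{calibration} of $c$ is a $1$-Lipschitz function $u$ on $\Hyp$ with $u\circ f=u+c(f)$ for all $f\in G$. An example is $u(x)=\inf_f\,(d(x,fo)+c(f))$. The \emph{slack} of a path from $x$ to $y$ is its length minus $u(y)-u(x)$. Slack is nonnegative, additive and $G$-invariant, so it is defined for paths in $M$. A closed curve $\alpha$ has slack $\ell(\alpha)-c([\alpha])$.

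A complete geodesic is \emph{tight} if all its segments have zero slack. The vectors tangent to tight geodesics form a compact invariant set $\Lam_u\subset T^1M$.

\begin{lemma}\label{calib}
Let $u$ be a calibration of $c$, and let $\U$ be a neighborhood of $\Lam_u$.
\begin{enumerate}
\item A geodesic segment of length $1$ which leaves a tight geodesic at an angle $\theta\in[0,\pi]$ has slack at least $\kappa\theta^2$, for a universal $\kappa>0$. Hence $\Lam_u$ projects injectively onto a geodesic lamination.
\item A measure $\mu$ is carried by $\Lam_u$ if and only if $c([\mu])=1$.
\item There are $T_0\geq1$ and $\sigma_0>0$ such that any geodesic segment of length $2T_0$ and slack at most $\sigma_0$ has its middle tangent vector in $\U$.
\item If calibrations $u_n$ of classes $c_n$ converge locally uniformly to $u$, then $\Lam_{u_n}\subset\U$ for large $n$.
\end{enumerate}
\end{lemma}

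\begin{proof}
For (1), let the segment go from $z$ to $y$, and let $x$ be the point of the tight geodesic at distance $1$ before $z$. We have $\cosh d(x,y)=\cosh^2 1+\sinh^2 1\cos\theta$, so $d(x,y)\leq 2-\kappa\theta^2$. Since $u(z)-u(x)=1$, we get $u(y)-u(z)\leq1-\kappa\theta^2$.

For (2), the $\mu$-average of the slack of unit segments is $1-c([\mu])$. If (3) or (4) failed, a limit of counterexamples would be a tight vector outside the interior of $\U$.
\end{proof}

\subsection{Genericity and minimizing systems}

Non-generic surfaces lie in a countable union of proper analytic subsets of Teichm\"uller space, by the proof of \cite[Proposition 2.7]{MP}. From now on $M$ is generic.

\begin{definition}
A \emph{minimizing system} is an ordered family $\Gamma=(\gamma_1,\dots,\gamma_g)$ of disjoint simple closed geodesics, with linearly independent homology classes, whose sum is minimizing.
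\end{definition}

Minimizing systems exist by the following theorem of Massart (\cite{Ma97}, quoted as \cite[Theorem 2.3]{MP}). If a minimizing multicurve $\Sigma$ is a sum of distinct curves, and $b$ is an integer class orthogonal to each of them, then the norm is additive on $[\Sigma]$ and $N[\Sigma]+b$ for large $N$. If $\Sigma$ has fewer than $g$ components, we may take $b$ outside their span. The minimizing multicurve of $N[\Sigma]+b$ then has a component outside that span, and we add this component to $\Sigma$.

For a minimizing system we write $\ell_i=\ell(\gamma_i)$ and $[\Gamma]=\sum[\gamma_i]$, and we set
$$
F(\Gamma)=\{c\ :\ \|c\|=1,\ c([\gamma_i])=\ell_i\text{ for all }i\}.
$$
This compact convex set is the subdifferential of the stable norm at $[\Gamma]$.

The complement of $\Gamma$ is a sphere with $2g$ holes. So there are integer classes $\beta_j$ with $\Int([\gamma_i],\beta_j)=\delta_{ij}$, and together with the $[\gamma_i]$ they form a basis of $H_1(M,\Z)$. We use $y_j=c(\beta_j)$ as coordinates on $F(\Gamma)$. Another choice of the $\beta_j$ only translates these coordinates. For an integer class $b$ put $m(b)=(\Int([\gamma_i],b))_i\in\Z^g$. On $F(\Gamma)$ we then have $c(b)=m(b)\cdot y+\text{constant}$.

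\begin{lemma}\label{finite}
Let
\begin{itemize}
\item $\Gamma$ be a minimizing system on a generic surface,
\item $u$ be a calibration of a class $c\in F(\Gamma)$.
\end{itemize}
Then $\Lam_u$ consists of the $\gamma_i$ and of at most $6g-6$ other leaves, each of which spirals onto a curve of $\Gamma$ in the past and in the future. A leaf arriving at $\gamma_i$ and a leaf departing from $\gamma_i$ do so on opposite sides of $\gamma_i$.
\end{lemma}

\begin{proof}
A geodesic lamination is a union of finitely many minimal sets and finitely many isolated leaves spiraling onto them \cite{CEG}. There are at most $6g-6$ of the latter, since a completion of the lamination has $4g-4$ complementary triangles.

A minimal set of $\Lam_u$ other than the $\gamma_i$ is an oriented lamination in a planar surface. By the Poincar\'e--Bendixson theorem it is a closed geodesic $\gamma$, and $[\gamma]=\sum k_i[\gamma_i]$ with $k_i\in\Z$. For large $N$, the multicurves $\gamma+\sum(N-k_i)\gamma_i$ and $\sum N\gamma_i$ are homologous. Both have zero slack, so both are minimizing. This contradicts genericity.

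For the last claim (compare \cite[Lemma 2.2]{Ma11}), lift $\gamma_i$ to the imaginary axis of the upper half-plane, oriented upwards. A leaf arriving on the right lifts to the vertical lines $\operatorname{Re}z=ae^{k\ell_i}$, $k\in\Z$, for some $a>0$. A leaf departing on the right lifts to a half-circle from $0$ to a positive number. These lifts cross, which is impossible. The left side is symmetric.
\end{proof}

\subsection{Faces of the dual ball}

Keep the notation of Lemma \ref{finite}. Choose disjoint collars of the $\gamma_i$, so thin that each non-closed leaf meets their union in just two rays. The rest of that leaf is a compact arc, transverse to the boundary of the collars at both ends. We call it a \emph{bridge}. The bridges are the edges of a directed graph with vertices $\gamma_1,\dots,\gamma_g$.

Fix a small neighborhood $\U_u$ of $\Lam_u$. A geodesic which stays in $\U_u$ consists alternately of arcs running along a bridge and of arcs inside a collar. We call the latter \emph{visits}. By Lemma \ref{finite}, a visit between two bridges enters and leaves the collar on opposite sides. So it crosses $\gamma_i$ exactly once, with a sign $\epsilon_i=\pm1$ which depends only on $i$ and $u$. If no such visit is possible we put $\epsilon_i=1$.

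A \emph{cycle} is a directed cycle of the graph with no repeated vertex. Its \emph{vector} has $i$-th coordinate $\epsilon_i$ if the cycle passes through $\gamma_i$, and $0$ otherwise.

\begin{proposition}\label{cone}
Let
\begin{itemize}
\item $\Gamma$ be a minimizing system,
\item $u$ be a calibration of a class $c\in F(\Gamma)$,
\item $b$ be an integer homology class.
\end{itemize}
Then $m(b)\cdot y$ is maximal on $F(\Gamma)$ at $c$ if and only if $m(b)$ is a sum of vectors of cycles. In that case the slack of the minimizing multicurve $\Sigma_N$ of $N[\Gamma]+b$ tends to zero as $N\to\infty$, and $\Sigma_N$ stays in $\U_u$ for large $N$.
\end{proposition}

\begin{proof}
Take a cycle with vector $m$. Follow each of its leaves until it is very close to a curve $\gamma_i$, jump to $\gamma_i$, follow $\gamma_i$, and jump to the next leaf. This gives closed curves $\alpha$ with $m([\alpha])=m$ and arbitrarily small slack. For $c'\in F(\Gamma)$ we have
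$$
m\cdot(y(c')-y(c))=c'([\alpha])-c([\alpha])\leq\ell(\alpha)-c([\alpha]).
$$
So $c$ maximizes $m\cdot y$, and hence any sum of such functions.

Conversely, suppose that $c$ maximizes $m(b)\cdot y$. The directional derivative of a convex function is the support function of its subdifferential. Therefore
$$
\ell(\Sigma_N)-c([\Sigma_N])=\|N[\Gamma]+b\|-N\|[\Gamma]\|-c(b)\longrightarrow0 .
$$
The components of $\Sigma_N$ are at least as long as the systole, so their segments of length $2T_0$ have slack tending to zero. By Lemma \ref{calib}(3), $\Sigma_N$ stays in $\U_u$ for large $N$. Each component is then a curve of $\Gamma$ or follows a closed walk in the graph. Splitting these walks into cycles and counting crossings, we write $m(b)$ as a sum of vectors of cycles.
\end{proof}

Let $\Phi(\Gamma)$ be the subset of $F(\Gamma)$ on which $y_1$ is maximal.

\begin{lemma}\label{polytope}
The set $F(\Gamma)$ is a polytope defined by inequalities $m\cdot y\leq \mathrm{const}$ with $m\in\{0,\pm1\}^g$. The face $\Phi(\Gamma)$ has dimension $g-1$. If $u$ calibrates a class in the relative interior of $\Phi(\Gamma)$, then no cycle of $\Lam_u$ passes through $\gamma_j$ for $j\geq2$.
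\end{lemma}

\begin{proof}
Let $F'\supset F(\Gamma)$ be the polytope cut out by the supporting half-spaces of $F(\Gamma)$ with normals in $\{0,\pm1\}^g$. Take $m\in\Z^g$ and a point of $F(\Gamma)$ where $m\cdot y$ is maximal. By Proposition \ref{cone}, $m$ is a sum of vectors in $\{0,\pm1\}^g$ which are all maximized at that point. So $m\cdot y$ has the same maximum on $F'$ as on $F(\Gamma)$. Since $m$ is arbitrary, $F'=F(\Gamma)$.

At a point of $\Phi(\Gamma)$, every active inequality has $\epsilon_jm_j\geq0$ for all $j$, again by Proposition \ref{cone}. So we may move any single coordinate $y_j$ slightly in the direction $-\epsilon_j$ and remain in $F(\Gamma)$. Doing this for $j=2,\dots,g$ shows that $\dim\Phi(\Gamma)=g-1$. Consequently, the only linear functions maximized at a relative interior point of $\Phi(\Gamma)$ are multiples of $y_1$. The last claim now follows from Proposition \ref{cone}.
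\end{proof}

\subsection{More notation: the corner $c(\Gamma)$}

We define $c(\Gamma)$ to be the vertex of $F(\Gamma)$ at which $(y_1,\dots,y_g)$ is largest in lexicographic order. It belongs to $\Phi(\Gamma)$.

Along any edge issuing from $c(\Gamma)$, the first coordinate which changes decreases. By Lemma \ref{polytope}, the directions of the edges belong to a finite set depending only on $g$. Hence there is a large number $Q$, depending only on $g$, such that for every minimizing system
\begin{align}
&c(\Gamma)\text{ maximizes }\textstyle\sum_{j=1}^{g-1}Q^{-j}y_j\text{ on }F(\Gamma),\label{lex1}\\
&c(\Gamma)\text{ is the only maximizer of }\textstyle\sum_{j=2}^{g}Q^{-j}y_j\text{ on }\Phi(\Gamma).\label{lex2}
\end{align}

\section{Exchanging curves and lowering the temperature}

\subsection{The exchange}

Freeze $\gamma_2,\dots,\gamma_g$, and let $V$ be the span of their classes. Its symplectic orthogonal $V^\perp$ is spanned by $V$, $[\gamma_1]$ and $\beta_1$. By \cite[Lemma 3.5]{MP}, the lattice points of the plane $V^\perp/V$ correspond to the closed geodesics which complete the frozen curves to a minimizing multicurve. We need to know where these geodesics lie for the points $N[\gamma_1]+\beta_1$, and what becomes of the corner.

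\begin{proposition}\label{exchange}
Let $\Gamma=(\gamma_1,\dots,\gamma_g)$ be a minimizing system. There are $A,B\in G$, with $A$ representing $\gamma_1$, and an infinite set of positive integers $n$, along which the closed geodesics $\alpha_n$ of $A^nB$ have the following properties.
\begin{enumerate}
\item $\Gamma^n=(\gamma_2,\dots,\gamma_g,\alpha_n)$ is a minimizing system, and $\Int([\gamma_1],[\alpha_n])=1$.
\item The slack of $\alpha_n$ for $c(\Gamma)$ tends to zero, $\ell(\alpha_n)\to\infty$, and $\delta_{\alpha_n}\to\delta_{\gamma_1}$.
\item $c(\Gamma^n)\to c(\Gamma)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Proposition \ref{cone} to $c=c(\Gamma)$ and $b=\beta_1$. For large $N$, all the crossings of $\Sigma_N$ with a given $\gamma_i$ have the same sign. So $\Sigma_N$ crosses $\gamma_1$ once and does not cross the other $\gamma_j$. It therefore consists of copies of $\gamma_2,\dots,\gamma_g$ and of one more curve, made of one bridge and one visit to $\gamma_1$.

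Pass to a subsequence along which the bridge is fixed. The extra curve then represents $A^nB$ for a fixed $B$. Comparing homology classes, we see that $n=N+O(1)$ and that each $\gamma_j$ with $j\geq2$ has weight $N+O(1)>0$. This proves (1).

The slack of $\alpha_n$ is at most that of $\Sigma_N$, so it tends to zero. By Lemmas \ref{calib}(2) and \ref{finite}, any limit of $\delta_{\alpha_n}$ is carried by $\Gamma$. The length of $\alpha_n$ tends to infinity, while its length outside the collar of $\gamma_1$ is bounded. This proves (2).

Now write $c_n=c(\Gamma^n)$, and assume after extraction that $c_n\to c_\infty$. We must show that $c_\infty=c$.

\smallskip
\emph{Step 1: $c_\infty\in\Phi(\Gamma)$.} The multicurve $\Sigma_N$ is made of curves of $\Gamma^n$, so
$$
c_n(N[\Gamma]+\beta_1)=\|N[\Gamma]+\beta_1\| .
$$
Dividing by $N$ gives $c_\infty\in F(\Gamma)$. The same identity gives
$$
c_n(\beta_1)\geq\|N[\Gamma]+\beta_1\|-N\|[\Gamma]\|\geq c(\beta_1),
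$$
so $y_1$ is maximal at $c_\infty$.

\smallskip
\emph{Step 2: if $c^*$ is in the relative interior of $\Phi(\Gamma)$, then $c_n^*=c_n+c^*-c_\infty$ belongs to $F(\Gamma^n)$ for large $n$.} The class $c^*-c_\infty$ vanishes on $V^\perp$, which contains the classes of the curves of $\Gamma^n$. So it is enough to show that $\|c_n^*\|\leq1$.

Suppose that $\|c_n^*\|>1$ for infinitely many $n$. Take ergodic measures $\rho_n$ with $c_n^*([\rho_n])=\|c_n^*\|$. On $V^\perp$ we have $c_n^*=c_n$, and $\|c_n\|=1$, so $[\rho_n]\notin V^\perp$. Hence a $\rho_n$-typical geodesic crosses some $\gamma_j$ with $j\geq2$ infinitely often. This geodesic is tight for any calibration $u_n$ of $c_n^*/\|c_n^*\|$.

After normalization and extraction, the $u_n$ converge to a calibration $u$ of $c^*$. By Lemma \ref{calib}(4), our geodesic stays in $\U_u$ when $n$ is large. A visit contains at most one crossing, so the geodesic visits $\gamma_j$ infinitely often. Thus $\Lam_u$ has a cycle through $\gamma_j$, contrary to Lemma \ref{polytope}.

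\smallskip
\emph{Step 3: conclusion.} Since $\Int([\gamma_1],[B])=1$, we may add multiples of $[\gamma_1]$ to $\beta_2,\dots,\beta_g$ so that they become orthogonal to $[B]$. They are then orthogonal to every $[\alpha_n]$. So they give both the last $g-1$ coordinates on $F(\Gamma)$ and the first $g-1$ coordinates on $F(\Gamma^n)$.

Put $b'=\sum_{j\geq2}Q^{-j}\beta_j$. By \eqref{lex1}, $c_n$ maximizes $b'$ on $F(\Gamma^n)$. Step 2 then gives $c_n^*(b')\leq c_n(b')$, that is, $c^*(b')\leq c_\infty(b')$. As $c^*$ is arbitrary, $c_\infty$ maximizes $b'$ on $\Phi(\Gamma)$. By \eqref{lex2}, $c_\infty=c$.
\end{proof}

\subsection{The pressure at a corner}

We set $C_0=\log(12g)+3$.

\begin{proposition}\label{pressure}
Let
\begin{itemize}
\item $\Gamma$ be a minimizing system, and $c=c(\Gamma)$,
\item $K>0$ be such that $\ell_j\geq e^K\ell_1$ for all $j\geq2$,
\item $\eta\in H^1(M,\R)$ satisfy $\eta([\gamma_1])=0$ and $\eta([\gamma_j])=\ell_j$ for $j\geq2$.
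\end{itemize}
Then for all large $t$,
$$
P\Big(tc+\frac{K}{\log t}\,\eta\Big)\leq P(tc)+\frac{C_0}{\log t}.
$$
\end{proposition}

\begin{proof}
The symbols $O$ and $o$ refer to $t\to\infty$ with all other data fixed. Put $R=\log t$ and $\tau=K/R$. For $a\in\R$ put
$$
E_a=\frac{\log R-\log\log R-\log\ell_1+a}{R}.
$$
Then $\tau=o(E_a)$, $E_a\log R=o(1)$, and
\begin{equation}\label{Ea}
\frac{e^{-E_aR}}{E_a\ell_1}=(1+o(1))\,e^{-a}.
\end{equation}
We show that $P(tc)\geq t+E_{-2}$, and that $P(tc+\tau\eta)\leq t+E_{a+1}$ for $a=\log(12g)$. The proposition follows by subtraction.

\smallskip
\emph{Lower bound.} Take $A$ and $B$ from Proposition \ref{exchange}. Work in the upper half-plane with $A=\operatorname{diag}(e^{\ell_1/2},e^{-\ell_1/2})$ and base point $o=i$. Let $B_{11}$ be the upper left entry of $B$. It is nonzero because $\ell(\alpha_n)\to\infty$. The trace of $A^nB$ gives $\ell(\alpha_n)=n\ell_1+\log B_{11}^2+o(1)$ as $n\to\infty$. The slack of $\alpha_n$ tends to zero, so $c(B)=\log B_{11}^2$.

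For an integer $q\geq 0$ consider the elements $h_j=A^qBA^{q+j}$, $j\geq0$. The number $2\cosh d(o,h_jo)$ is the sum of the squares of the entries of $h_j$. This sum equals $e^{c(h_j)}(1+O(e^{-2q\ell_1}))$, uniformly in $j$. So we can choose $q$ with $2q\ell_1=R+O(1)$ and
$$
d(o,h_jo)\leq c(h_j)+1/t\quad\text{for all }j .
$$
With $E=E_{-2}$, Equation \eqref{Ea} gives
$$
\sum_{j\geq0}e^{tc(h_j)-(t+E)d(o,h_jo)}\geq e^{-1}\sum_{j\geq0}e^{-E(R+j\ell_1+O(1))}=(1+o(1))\,e>1 .
$$
The elements $A$ and $B$ do not commute, since their classes have nonzero intersection. So they generate a free group of rank two, and the $h_j$ generate a free semigroup. By the triangle inequality, the series \eqref{series} for $tc$ at $s=t+E$ is at least the sum of all the powers of the left-hand side above. It therefore diverges.

\smallskip
\emph{Upper bound.} Fix a calibration $u$ of $c$. Let $D$ be the diameter of $M$, and put $L=R^2$. Consider the elements $h\in G$ for which some geodesic segment of length $L$ starts within $D$ of $o$ and ends within $D$ of $ho$. Let $\sigma(h)$ be the least slack of such a segment, and put
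$$
Z=\sum_h e^{-t\sigma(h)+\tau\eta(h)-E_{a+1}L}.
$$

It suffices to prove that $Z<1$. Indeed, cut the segment $[o,fo]$ into $k$ pieces of length $L$ and a shorter remainder, and approximate the cut points by points of $Go$. This writes $f=h_1\cdots h_kh'$, with $h'$ in a finite set depending on $t$. Slack is additive and nonnegative. So the term of $f$ in the series for $tc+\tau\eta$ at $s=t+E_{a+1}$ is at most a constant, depending on $t$, times the product of the terms of $h_1,\dots,h_k$ in $Z$. Hence the series is bounded by a multiple of $\sum_kZ^k$.

The sum $Z$ has $O(e^L)$ terms, and $\tau\eta(h)=o(L)$. So the terms with $\sigma(h)>2L/t$ contribute $o(1)$.

For any other $h$, take a segment of slack at most $2L/t$. By Lemma \ref{calib}(3), after removing a bounded length (at least $T_0$) from each end, we get a segment which stays in $\U_u$ and begins and ends in collars. It makes visits to $\gamma_{i_0},\dots,\gamma_{i_k}$, separated by $k$ bridges. Once the bridges are known, the homotopy class of the $j$-th visit is given by a number of turns $n_j\geq-O(1)$, and the visit has length $n_j\ell_{i_j}+O(1)$. The index $i_0$, the bridges and the $n_j$ determine $h$ up to $O(1)$ choices.

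Put $\tau_1=0$, and $\tau_i=\tau$ for $i\geq2$. Adding up lengths and periods of $\eta$ along the segment, we find
\begin{equation}\label{weight}
\tau\eta(h)-E_aL=-\sum_{j=0}^k(E_a-\tau_{i_j})\,n_j\ell_{i_j}+O\big((k+1)E_a\big).
\end{equation}

For $0<j<k$, the $j$-th visit crosses $\gamma_{i_j}$ at some angle $\theta$. Lemma \ref{calib}(1) gives $\kappa\theta^2\leq2L/t$. A geodesic crossing at angle $\theta$ stays in the collar for a time at least $2\log(1/\theta)-O(1)$. Thus $n_j\ell_{i_j}\geq R-3\log R$ for large $t$. By \eqref{Ea} and the hypothesis on the lengths, we have for each $i$
$$
\sum_{n\ell_i\geq R-3\log R}e^{-(E_a-\tau_i)n\ell_i}
=(1+o(1))\,\frac{e^{-E_aR}\,e^{\tau_iR}}{E_a\ell_i}\leq(1+o(1))\,e^{-a}.
$$
For the first and last visits the corresponding sums are $O(1/E_a)=O(R)$. There are fewer than $6g$ choices for each bridge, and $6g\,e^{-a}=1/2$. The error in \eqref{weight} costs a factor $1+o(1)$ per visit. Summing a geometric series in $k$, we find that the sum of $e^{\tau\eta(h)-E_aL}$ over these $h$ is $O(R^2)$.

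Replacing $E_a$ by $E_{a+1}$ multiplies this by $e^{-L/R}=e^{-R}$. Hence $Z=o(1)$.
\end{proof}

Fix a distance on measures which induces the weak topology and is at most the total variation norm of the difference.

\begin{lemma}\label{select}
Under the hypotheses of Proposition \ref{pressure}, for all large $t$,
$$
\operatorname{dist}(\mu_{tc},\delta_{\gamma_1})<3C_0/K .
$$
\end{lemma}

\begin{proof}
By convexity, $P(tc+\tau\eta)\geq P(tc)+\tau\,\eta([\mu_{tc}])$. So $\eta([\mu_{tc}])\leq C_0/K$ for large $t$. Let $\mu$ be an accumulation point of $\mu_{tc}$. By \eqref{crude} and Lemmas \ref{calib}(2) and \ref{finite}, it is a convex combination $\sum p_i\delta_{\gamma_i}$. Then $1-p_1=\eta([\mu])\leq C_0/K$, so $\operatorname{dist}(\mu,\delta_{\gamma_1})\leq2C_0/K$.
\end{proof}

A class $\eta$ as in Proposition \ref{pressure} always exists, since the $[\gamma_i]$ are independent.

\subsection{Divergence of the measures}

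\begin{theorem}\label{main}
Let
\begin{itemize}
\item $M$ be a generic closed oriented hyperbolic surface of genus $g$,
\item $S$ be an unbounded set of positive real numbers.
\end{itemize}
Then there are uncountably many classes $c$ with $\|c\|=1$ such that, as $t\to\infty$ in $S$, the measures $\mu_{tc}$ have $g$ accumulation points with linearly independent homology classes. For these classes, neither $\mu_{tc}$ nor $\nu_{1/t,c}$ converges.
\end{theorem}

\begin{proof}
Start from a minimizing system $\Gamma_1=(\gamma_1,\dots,\gamma_g)$. Choose $\rho>0$ such that any $g$ measures within $\rho$ of $\delta_{\gamma_1},\dots,\delta_{\gamma_g}$, respectively, have independent homology classes. We construct minimizing systems $\Gamma_k=(\gamma_k,\dots,\gamma_{k+g-1})$, and nested closed balls $\mathcal B_k\subset H^1(M,\R)$ centered at $c(\Gamma_k)$, with radii tending to zero.

Take any ball $\mathcal B_1$. Given $\Gamma_k$ and $\mathcal B_k$, Proposition \ref{exchange} provides $\gamma_{k+g}$ such that
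\begin{itemize}
\item $c(\Gamma_{k+1})$ lies in the interior of $\mathcal B_k$,
\item $\operatorname{dist}(\delta_{\gamma_{k+g}},\delta_{\gamma_k})\leq2^{-k}\rho$,
\item $\ell(\gamma_{k+g})\geq e^{k+g}\ell(\gamma_j)$ for all $j<k+g$.
\end{itemize}
It remains to say how each ball is chosen once its center is known. For $k<g$, any small ball will do. For $k\geq g$, the system $\Gamma_k$ satisfies the hypothesis of Lemma \ref{select} with $K=k$. So there is $t_k\in S$, with $t_k\geq k$, such that
\begin{equation}\label{open}
\operatorname{dist}(\mu_{t_kc},\delta_{\gamma_k})<3C_0/k
\end{equation}
for $c=c(\Gamma_k)$. We take $\mathcal B_k$ so small that \eqref{open} holds for every $c\in\mathcal B_k$.

Let $c$ be the common point of the balls. It has norm one. For $1\leq i\leq g$, the measures $\delta_{\gamma_{i+mg}}$ converge as $m\to\infty$ to a measure within $\rho$ of $\delta_{\gamma_i}$. By \eqref{open}, these $g$ limits are accumulation points of $\mu_{t_kc}$.

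At each step we had infinitely many choices for $\gamma_{k+g}$. By Lemma \ref{finite}, different choices give different classes $c(\Gamma_{k+1})$. Keeping two choices at each step, with disjoint balls, we obtain uncountably many classes $c$.

Finally, differentiate \eqref{cell} with respect to $c$ in a direction $\eta$, and integrate against the stationary measure. With $\eps=1/t$, Proposition \ref{laplace} gives
$$
\int\omega_\eta\,d\nu_{\eps,c}=\partial_\eta\overline H_\eps(c)=\frac{2P(tc)-1}{t}\;\eta([\mu_{tc}]).
$$
The first factor on the right tends to $2$ by \eqref{crude}. The measures $\nu_{\eps,c}$ are supported in a fixed compact set, also by Proposition \ref{laplace}. So their convergence would imply that of $[\mu_{tc}]$.
\end{proof}

\subsection{Long thin necks and divergence of the solutions}

Suppose now that $M$ contains $g$ one-holed tori $T_1,\dots,T_g$ with disjoint interiors, bounded by geodesics shorter than $10^{-5}$. These surfaces form a nonempty open set, and they are giraffes in the sense of \cite{MP}.

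Let $T_j'$ be the set of points of $T_j$ at distance at least $12$ from $\partial T_j$. By the collar lemma, the \emph{neck} $T_j\setminus T_j'$ is an annulus, and $\partial T'_j$ has length at most $10^{-5}\cosh12<1$. By \cite[Lemma 2.8]{MP}, a minimizing closed geodesic cannot meet a separating geodesic which has an embedded collar of radius $r$ with boundary curves of length at most $2r$. So it cannot meet $\partial T_j$. It follows that a minimizing system has exactly one curve in each $T_j$.

Write $\omega_c=\omega_c'+d\xi_c$, linearly in $c$, with $\omega_c'$ supported in the interiors of the $T_j'$. Put
$$
m_j(t,c)=\max_{\partial T_j'}\,(v_{1/t,c}+\xi_c).
$$
The differences $m_i-m_j$ do not depend on the normalization of $v_{1/t,c}$, and they are continuous in $c$.

\begin{lemma}\label{neck}
Let $\Gamma$, $c$ and $K$ be as in Proposition \ref{pressure}, with $\gamma_j\subset T_j$ and $K\geq2C_0+2$. Then $m_j(t,c)\leq m_1(t,c)-1$ for all $j\geq2$ and all large $t$.
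\end{lemma}

\begin{proof}
Write $P=P(tc)$, $\lambda=P(P-1)$, $R=\log t$ and $\tau=K/R$. Let $\Delta_t$ be the operator given locally by $\psi\mapsto e^{-tw}\Delta(e^{tw}\psi)$, where $dw=\omega_c'$. It equals $\Delta$ outside the $T_i'$. By Proposition \ref{laplace}, the function $\varphi=\exp t(v_{1/t,c}+\xi_c)$ satisfies $\Delta_t\varphi=\lambda\varphi$. We fix $j\geq2$ and compare $\varphi$ with a supersolution on $T_j$.

Let $P_j$ be the abscissa of convergence of \eqref{series} restricted to $\pi_1(T_j)$. It is a convex function of the class by H\"older's inequality, and $P_j(0)\leq1$. Apply Proposition \ref{pressure} to the class $\eta$ which vanishes on $T_1$ and equals $c$ on the other tori. This gives $P_j((t+\tau)c)\leq P+C_0/R$. By convexity and \eqref{crude}, for large $t$,
$$
P_j(tc)\leq\frac{t(P+C_0/R)+\tau}{t+\tau}\leq P+\frac{C_0}{R}-\frac{\tau}{2}\leq P-\frac1R .
$$

Take $s=P-1/(2R)$, so that $s\leq2t$ and $s(s-1)\leq\lambda-1$ for large $t$. Form the function $\Theta$ of the Appendix for the group $\pi_1(T_j)$ and the class $tc$. Then $\vartheta=e^{-tw}\Theta$ descends to a positive function on $T_j$. It satisfies $\Delta_t\vartheta\leq(\lambda-1)\vartheta$, and $|\nabla\log\vartheta|\leq2t$ on the neck. Normalize it to equal $1$ at a point of $\partial T_j'$, and let $r$ be the distance to $T_j'$. Then
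$$
e^{-2t}\leq\vartheta\leq e^{2t}\quad\text{on }\partial T_j'\text{ and wherever }0<r\leq1/2 .
$$

Let $\chi=\sinh z-z$, where $z=tr/2$. This function is $C^2$ on $T_j$ and vanishes on $T_j'$. On the neck we have $\Delta r\leq0$, and $\lambda\geq t^2/2$ for large $t$. Hence
$$
\Delta_t\chi-\lambda\chi\leq\frac{t^2}{4}(2z-\sinh z).
$$
The right-hand side is at most $t^2/4$, and it is negative for $r\geq1/2$ when $t$ is large. So $\psi=\vartheta+t^{-2}e^{-2t}\chi$ satisfies $\Delta_t\psi<\lambda\psi$ on $T_j$. By the maximum principle, $\varphi/\psi$ attains its maximum over $T_j$ on $\partial T_j$. There $r=12$, so $\psi\geq e^{3t}$ for large $t$. On $\partial T_j'$ we have $\psi\leq e^{2t}$. Therefore
$$
\max_{\partial T_j'}\varphi\leq e^{-t}\max_{\partial T_j}\varphi\leq e^{-t}\max_i\max_{\partial T_i'}\varphi ,
$$
where the second inequality holds because $\varphi$ is subharmonic outside the $T_i'$. Thus $m_j\leq\max_im_i-1$ for every $j\geq2$, and the maximum must be $m_1$.
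\end{proof}

\begin{theorem}\label{mainneck}
Let
\begin{itemize}
\item $M$ be a generic surface of genus $g$, containing $g$ one-holed tori with disjoint interiors and geodesic boundaries shorter than $10^{-5}$,
\item $S$ be an unbounded set of positive real numbers.
\end{itemize}
Then the classes $c$ of Theorem \ref{main} can be chosen so that, for any choice of additive constants, the solutions $v_{1/t,c}$ of \eqref{cell} do not converge pointwise as $t\to\infty$ in $S$.
\end{theorem}

\begin{proof}
In the proof of Theorem \ref{main}, $\gamma_{k+g}$ crosses $\gamma_k$, so the two curves lie in the same torus. Index the tori modulo $g$ so that $\gamma_k\subset T_k$. For $k\geq\max(g,2C_0+2)$, Lemma \ref{neck} lets us choose $t_k$ larger and $\mathcal B_k$ smaller, so that also
$$
m_j(t_k,c)<m_k(t_k,c)-\tfrac12\quad\text{for all }c\in\mathcal B_k\text{ and }j\not\equiv k \pmod g .
$$
For the limit class, $m_1(t_k,c)-m_2(t_k,c)$ is then infinitely often above $1/2$ and infinitely often below $-1/2$. This rules out uniform convergence. The functions $v_{1/t,c}$ are equi-Lipschitz for $t\geq1$ by Proposition \ref{laplace}, so it also rules out pointwise convergence.
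\end{proof}

\appendix
\section{Pressure and the Laplacian}

We recall the relation between the two problems, which belongs to Patterson--Sullivan theory \cite{Su}. Let $G'$ be a subgroup of $G$, and let $s>0$ exceed the abscissa of convergence of \eqref{series} for $G'$ and the class $tc$. Put
$$
\Theta(x)=\sum_{f\in G'}e^{tc(f)}\big(\cosh d(x,fo)\big)^{-s}.
$$
In polar coordinates, $\Delta\cosh^{-s}r=s(s-1)\cosh^{-s}r-s(s+1)\cosh^{-s-2}r$. Hence
$$
\Theta\circ f=e^{tc(f)}\Theta\quad(f\in G'),\qquad\Delta\Theta\leq s(s-1)\Theta,\qquad|\nabla\log\Theta|\leq s .
$$

\begin{proposition}\label{laplace}
For every class $c$ and every $t>0$,
$$
t^2\,\overline H_{1/t}(c)=P(tc)\big(P(tc)-1\big)\quad\text{and}\quad|\omega_c+dv_{1/t,c}|\leq P(tc)/t .
$$
\end{proposition}

\begin{proof}
Put $\lambda=t^2\,\overline H_{1/t}(c)$. Integrating \eqref{cell} shows that $\lambda\geq0$, so $\lambda=s_0(s_0-1)$ with $s_0\geq1$. Let $W$ be a primitive of $\omega_c+dv_{1/t,c}$ on $\Hyp$, and put $\phi=e^{tW}$. Then $\Delta\phi=\lambda\phi$ and $\phi\circ f=e^{tc(f)}\phi$.

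Take $G'=G$ and $s>P(tc)$. At a maximum of $\phi/\Theta$ on $M$ we find $\lambda\leq s(s-1)$. Also $P(tc)\geq1$, since the Liouville measure has entropy $1$ and zero homology class. Thus $s_0\leq P(tc)$.

Conversely, the positive eigenfunction $\phi$ is an integral of $s_0$-th powers of Poisson kernels against a finite positive measure \cite{Su}. So $|\nabla\log\phi|\leq s_0$, and the mean of $\phi$ on the circle of radius $r$ about $o$ is $O(e^{(s_0-1)r})$. Hence $\phi\,e^{-s\,d(o,\cdot)}$ is integrable on $\Hyp$ for $s>s_0$. Splitting the integral over the translates of a fundamental domain shows that \eqref{series} converges for $tc$ and such $s$. Thus $P(tc)=s_0$, which gives both claims.
\end{proof}

\end{document}
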